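\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\norm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Char}{\operatorname{char}}

\title{\Large\bfseries Unitarily Graded Fields via Norm and Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of H.~Brenner, A.~Kaid and U.~Storch which decides when the algebra $K\langle U\rangle$ attached to a field $K$ and an extension $K^\times\hookrightarrow U$ of abelian groups is a field. This theorem contains M.~Kneser's theorem on the linear independence of radicals. A trace argument shows that $K\langle U\rangle$ is a field as soon as every single element of $U$ generates a field, and the latter is checked by the classical norm computation for binomials. The description of the radicals in $K\langle U\rangle$, which the earlier proofs carry through their inductions, becomes a consequence of the criterion. The proof uses no primary decomposition, no change of the base field and no Galois or Kummer theory.
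\end{abstract}

\section{Introduction}\label{intro}

All rings in this paper are commutative, and $K$ is a field with multiplicative group $K^\times$. For an abelian group $G$ and a prime $p$ we write $G[p^\infty]$ for the subgroup of elements of $p$-power order, and $G^4$ for the subgroup of fourth powers. The norm and the trace of a finite field extension $L|K$ are denoted by $\norm^L_K$ and $\Tr^L_K$.

We need two standard facts about these maps, cf.\ \cite[Chapter VI, \S5]{lang}. First, $\Tr^L_K$ is not the zero map if $L|K$ is separable. Second, if $y\in L$ has the minimal polynomial $X^m-c$ over $K$ and $e=[L:K[y]]$, then its characteristic polynomial is $(X^m-c)^e$, so that
\begin{equation}\label{nt}
\norm^L_K(y)=\bigl((-1)^{m-1}c\bigr)^e,\qquad\text{and}\qquad \Tr^L_K(y)=0\ \text{ if } m>1 .
\end{equation}

We recall the construction of \cite[Section 1]{bks}. Let $U$ be an abelian group containing $K^\times$, and let $D:=U/K^\times$, written additively. Choose representatives $x_d\in U$ for the classes $d\in D$, with $x_0=1$.

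\begin{defi}
The \emph{universal unitarily graded algebra} of the extension $K^\times\hookrightarrow U$ is the $K$-vector space
$$K\langle U\rangle:=\bigoplus\nolimits_{d\in D}Kx_d$$
with the multiplication given by the relations $x_dx_{d'}=a_{d,d'}x_{d+d'}$, $a_{d,d'}\in K^\times$, which hold in $U$.
\end{defi}

Thus $U$ is the set of nonzero homogeneous elements of $K\langle U\rangle$. If $C$ is a $K$-algebra, a group homomorphism $U\to C^\times$ which agrees on $K^\times$ with the structure map extends linearly to a homomorphism of $K$-algebras $K\langle U\rangle\to C$. We write $n(u)$ for the order of the class of $u\in U$ in $D$. If $n=n(u)$ is finite, then $K[u]\cong K[X]/(X^n-u^n)$.

The extension $K^\times\hookrightarrow U$ is \emph{essential} if $F=1$ is the only subgroup of $U$ with $F\cap K^\times=1$. Equivalently, \emph{$D$ is a torsion group and every element of prime order in $U$ lies in $K^\times$.} For one direction take $F$ cyclic. For the other, note that a subgroup $F$ with $F\cap K^\times=1$ embeds into $D$, and that a nontrivial torsion group has an element of prime order.

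\begin{defi}
We call $U$ \emph{admissible} if $K^\times\hookrightarrow U$ is essential and if, in case $U\setminus K^\times$ contains an element of order $4$, also $-4\notin U^4$.
\end{defi}

\section{Unitarily graded fields}\label{fields}

In this section we prove the main theorem of Brenner, Kaid and Storch \cite[Theorem 2.9]{bks}, according to which, in the separable case, $K\langle U\rangle$ is a field exactly when $U$ is admissible. Nothing is assumed beyond the facts listed in Section~\ref{intro}. We begin with the easy direction.

\begin{prop}\label{necessary}
If $K\langle U\rangle$ is a field, then $U$ is admissible.
\end{prop}

\begin{proof}
Let $F\subseteq U$ be a subgroup with $F\cap K^\times=1$. Then $U/F$ is again an extension of $K^\times$, and the projection induces a homomorphism $K\langle U\rangle\to K\langle U/F\rangle$ which maps $F$ to $1$. A homomorphism from a field to a nonzero ring is injective, so $F=1$.

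If $i\in U\setminus K^\times$ has order $4$, the zeros of $X^4+4$ in the field $K\langle U\rangle$ are the elements $\pm1\pm i$. None of them is homogeneous, so $-4\notin U^4$.
\end{proof}

The converse rests on two lemmas, one for each half of \eqref{nt}. The first concerns a single element of $U$. It is Capelli's irreducibility criterion in the language of group extensions, and its proof is a rearrangement of the classical norm argument, cf.\ \cite[Chapter VI, Theorem 9.1]{lang}. Similar computations occur in \cite{kneser} and in \cite[Lemmas 2.4 and 2.7]{bks}.

\begin{lem}\label{normlemma}
Let $U$ be admissible, $u\in U$ and $n:=n(u)$. Then $X^n-u^n$ is irreducible over $K$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n=pm$ with $p$ prime, put $c:=u^n\in K^\times$, and let $L=K[y]$ be a field generated by a zero $y$ of $X^n-c$. By the induction hypothesis for $u^p$, the minimal polynomial of $y^p$ is $X^m-c$. So we have to show that $e:=[L:K[y^p]]$ equals $p$.

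Suppose that $e<p$, and put $b:=\norm^L_K(y)$. By \eqref{nt} we have $b^p=((-1)^{m-1}c)^e$. The element $w:=u^{me}/b$ of $U$ is not in $K^\times$, because $0<me<n$, and it satisfies
$$w^p=(-1)^{(m-1)e}.$$
Since the extension is essential, neither $w^p$ nor $(-w)^p$ equals $1$. This forces $p=2$, $e=1$, $m$ even and $w^2=-1\neq1$. So $w\in U\setminus K^\times$ has order $4$, and $c=-b^2$.

Now $L=K[y^2]$ has degree $m$ over $K$, so $i:=y^m/b$ is not in $K$, while $i^2=-1$. Hence $y^2$ has the minimal polynomial $X^{m/2}-bi$ over $K[i]$. Write $\norm^L_{K[i]}(y)=r+si$ with $r,s\in K$. Then \eqref{nt} gives $(r+si)^2=\pm bi$, i.e.\ $r^2=s^2$ and $2rs=\pm b$. Therefore $c=-b^2=-4r^4$ and $(u^{m/2}/r)^4=-4$, although $U$ is admissible.
\end{proof}

The second lemma passes from single elements to the whole group in one step. For real radicals over $\mathbb Q$, the use of traces to prove linear independence is well known, see for instance \cite{kb} and compare \cite{boreico}. The point here is that, when applied to a residue field of $K\langle U\rangle$, the argument needs no assumption on roots of unity and works in every characteristic. It only requires the separability condition
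\begin{equation}\tag{S}
D[\ell^\infty]=0\quad\text{if }\Char K=\ell>0 .
\end{equation}

\begin{lem}\label{tracelemma}
Let $D$ be a torsion group satisfying {\rm(S)}. If $X^{n(u)}-u^{n(u)}$ is irreducible over $K$ for every $u\in U$, then $K\langle U\rangle$ is a field.
\end{lem}

\begin{proof}
Every element of $K\langle U\rangle$ lies in a subalgebra $K\langle U'\rangle$ with $U'/K^\times$ finite, so we may assume that $D$ is finite. Let $\mathfrak m$ be a maximal ideal of $K\langle U\rangle$, with residue map $\pi:K\langle U\rangle\to L$, and put $t:=\Tr^L_K\circ\,\pi$.

For $u\in U$ the minimal polynomial of $\pi(u)$ is $X^{n(u)}-u^{n(u)}$. By (S) these polynomials are separable, so $L|K$ is separable and $t\neq0$. By \eqref{nt} we have $t(u)=0$ for all $u\in U\setminus K^\times$. Since $U$ spans $K\langle U\rangle$, it follows that $t(1)\neq0$. For $z=\sum_d a_dx_d\in\mathfrak m$ and every $d\in D$ we now get
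$$0=t(zx_d^{-1})=a_d\,t(1).$$
Hence $z=0$, i.e.\ $\mathfrak m=0$.
\end{proof}

We can now prove the theorem in full. The group $D$ need not be finite.

\begin{theo}[Brenner, Kaid, Storch]\label{main}
Let $K^\times\hookrightarrow U$ be an extension of abelian groups such that $D=U/K^\times$ satisfies {\rm(S)}, and let $L:=K\langle U\rangle$.
\begin{enumerate}
\item[\rm(1)] $L$ is a field if and only if $U$ is admissible.
\item[\rm(2)] Let $L$ be a field and $D$ a $p$-group. If $p=2$, assume that $U\setminus K^\times$ has no element of order $4$. Then $(L^\times/K^\times)[p^\infty]=U/K^\times$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Combine Proposition~\ref{necessary}, Lemma~\ref{normlemma} and Lemma~\ref{tracelemma}.

(2) If $p=\Char K$, then $L=K$ by (S), so let $p\neq\Char K$. Let $T\supseteq U$ be the preimage of $(L^\times/K^\times)[p^\infty]$ in $L^\times$. \emph{An admissible group $V$ with $U\subseteq V\subseteq T$ equals $U$.} Indeed, $K\langle V\rangle$ is a field by (1), so the map $K\langle V\rangle\to L$ is injective, and it is already surjective on the subalgebra $K\langle U\rangle$. Thus it suffices to show that $T$ is admissible.

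An element $\zeta\in T\setminus K^\times$ of prime order would have order $p$, and hence a degree over $K$ strictly between $1$ and $p$. But $\zeta$ lies in a subfield $K\langle U'\rangle$ of $L$ whose degree is a power of $p$. So $T$, and every group between $K^\times$ and $T$, is an essential extension of $K^\times$.

Suppose that $i\in T\setminus K^\times$ has order $4$. Then $p=2$, and $\pm i\notin U$ by assumption. An element $u\in U$ with $u^4=-4$ would give $\pm i=u^2/2\in U$. Hence the group $V:=U\cup iU$ satisfies $-4\notin U^4=V^4$. It is therefore admissible and larger than $U$, which is impossible. So there is no such $i$, and $T$ is admissible.
\end{proof}

\begin{rem}
The proof in \cite{bks} splits $D$ into its primary components and treats them in three lemmas, according to the prime and to the elements of order $4$ in $U$. Its basic lemma is an induction on $|D|$ in which the base field grows and part (2) is proved together with part (1). It also adjoins a $p$-th root of unity in order to apply Kummer theory, and the other two lemmas pass to the base field $K[i]$. Kneser's proof \cite{kneser} likewise reduces to $p$-groups and climbs a chain of subgroups while carrying along a statement like (2).

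The auxiliary statement is needed there because, to adjoin the next radical, one has to know all radicals in the field built so far. Lemma~\ref{tracelemma} removes this need. The only induction left is the one on the order of a single element, over a fixed base field, and (2) follows from (1). In particular, Capelli's criterion, which \cite{bks} obtains as the cyclic case of the theorem, yields the general case. We are not aware of an earlier proof of Theorem~\ref{main}, or of Kneser's theorem in its full generality, along these lines.
\end{rem}

\section{Applications and Examples}

For groups of radicals inside a field we recover the theorem of Kneser \cite{kneser} together with its converse, compare \cite{schinzel} and \cite[Theorem 3.1]{bks}. This result is the starting point of co-Galois theory \cite{albu} and of recent work on linear relations among radicals \cite{cppp,perucca}.

\begin{cor}
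Let $L|K$ be a field extension and $K^\times\subseteq U\subseteq L^\times$ a subgroup such that $D=U/K^\times$ is a torsion group satisfying {\rm(S)}. A system of representatives for $D$ is linearly independent over $K$ if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(1)] Every root of unity of prime order in $U$ lies in $K$.
\item[\rm(2)] If $i\in L$, $i^2=-1$ and $1+i\in U$, then $i\in K$.
\end{enumerate}
\end{cor}

\begin{proof}
The image of $K\langle U\rangle\to L$ is an algebraic field extension of $K$. So the representatives are linearly independent if and only if $K\langle U\rangle$ is a field, and we have to compare (1) and (2) with admissibility. Condition (1) says that $K^\times\hookrightarrow U$ is essential. If (2) fails, then $i=(1+i)^2/2\in U\setminus K^\times$ has order $4$ and $-4=(1+i)^4\in U^4$. Conversely, let $i\in U\setminus K^\times$ have order $4$ and let $u^4=-4$ with $u\in U$. Then $(1+i)/u$ is a power of $i$, so $1+i\in U$ and (2) fails.
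\end{proof}

\begin{exam}
Condition (S) enters the proof of Theorem~\ref{main}(1) only through the nonvanishing of the trace, and it cannot be omitted. Let $K=\mathbb F_\ell(z)$ be a rational function field and
$$K\langle U\rangle=K[X,Y]/(X^\ell-z,\;Y^\ell-z-1)=K[x,y],$$
where $U$ is generated by $K^\times$, $x$ and $y$. For $0\le j,k<\ell$, not both zero, $z^j(z+1)^k$ is not an $\ell$-th power in $K$. Hence $U$ is admissible, and every $u\in U$ generates a field by Lemma~\ref{normlemma}. But $y-x-1$ is a nonzero nilpotent element of $K\langle U\rangle$.
\end{exam}

\end{document}
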